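# An elementary proof of the spectral expansion for weighted consecutive patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ehrenborg and Jung expand weighted counts of consecutive patterns in permutations in terms of the eigenvalues of an integral operator. The known proof rests on Riesz–Schauder theory, Riesz projections and the holomorphic functional calculus. We prove the full theorem without any of these and without complex analysis. Bessel's inequality bounds the number of large eigenvalues, and squaring a finite geometric sum controls the error term. We also give short derivations of their eigenvalue equation for descent patterns and of their nearest-integer formulas.

## 1. The theorem, earlier work, and what is new

For a vector $x$ with distinct real entries, let $\Pi(x)$ be the permutation whose entries are in the same relative order. Fix $m\ge1$, a real function $\mathrm{wt}$ on $\mathfrak S_{m+1}$, and real functions $\mathrm{wt}_1,\mathrm{wt}_2$ on $\mathfrak S_m$. The weights may have any sign. Put
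$$\chi=\mathrm{wt}\circ\Pi,\qquad \kappa=\mathrm{wt}_1\circ\Pi,\qquad \mu=\mathrm{wt}_2\circ\Pi,\qquad w=\max|\mathrm{wt}|.$$
For $n\ge m$ define
$$\alpha_n=\sum_{\pi\in\mathfrak S_n}\kappa(\pi_1,\dots,\pi_m)\,\prod_{i=1}^{n-m}\chi(\pi_i,\dots,\pi_{i+m})\cdot\mu(\pi_{n-m+1},\dots,\pi_n).$$

On the complex Hilbert space $H=L^2([0,1]^m)$, with $(f,g)=\int f\bar g$, let
$$(Tf)(x_1,\dots,x_m)=\int_0^1\chi(t,x_1,\dots,x_m)\,f(t,x_1,\dots,x_{m-1})\,dt .$$
The *multiplicity* of an eigenvalue $\lambda$ is the dimension of its generalized eigenspace $\bigcup_j\ker(\lambda-T)^j$. The eigenvalue is *simple* if this dimension is $1$.

The main theorem of Ehrenborg and Jung [EJ, Theorem 2.1] is the following. We have added the explicit bound in (a).

**Theorem A.**

**(a)** *Every non-zero point of the spectrum of $T$ is an eigenvalue. For each $r>0$, at most $(w/r)^{2m}$ eigenvalues, counted with multiplicity, have modulus greater than $r$. In particular, the non-zero eigenvalues have finite multiplicity and can accumulate only at $0$.*

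**(b)** *Suppose that no eigenvalue has modulus $r>0$, and that the eigenvalues $\lambda_1,\dots,\lambda_k$ of modulus greater than $r$ are simple. Let $\varphi_i$ and $\psi_i$ be eigenfunctions of $T$ and $T^*$, respectively, with eigenvalue $\lambda_i$. Then*
$$\frac{\alpha_n}{n!}=(T^{n-m}\kappa,\mu)=\sum_{i=1}^k\frac{(\varphi_i,\mu)\,(\kappa,\overline{\psi_i})}{(\varphi_i,\overline{\psi_i})}\,\lambda_i^{\,n-m}+O(r^n).$$

### Earlier work

For pattern avoidance the theorem is due to Ehrenborg, Kitaev and Perry [EKP, Theorem 1.1]. Ehrenborg and Jung observe that the proof in [EKP, §2.2] carries over to arbitrary weights. That proof notes that $T^m$ is compact and then applies the spectral theory of Dunford and Schwartz [DS, §§VII.3–4]. I know of no other proof of the general theorem in the literature. The cyclic analogue [E] and a recent self-adjoint analogue [EH] also rely on general spectral theory.

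For conditions on the descent word, generating functions can be obtained from Gessel's run theorem and Zhuang's generalization of it [Z], or by Basset's method [B]. These methods do not cover the general weights of Theorem A.

### What is new

The contribution is the proof in Section 2. The earlier proof uses contour integrals to construct a $T$-invariant complement to the span of the large eigenfunctions. We use the orthogonal complement instead. It need not be invariant, but this does no harm if one decomposes $\mu$ rather than $\kappa$.

| Step | Proof in [EKP, EJ] | Proof here |
|---|---|---|
| Finitely many large eigenvalues | Riesz–Schauder theory for operators with a compact power | Bessel's inequality |
| No other non-zero spectrum | The same theory | A $2\times2$ block triangular matrix |
| Main terms | Poles of the resolvent and Riesz projections | Orthogonality |
| Error term | Functional calculus and a contour shift | A finite geometric sum |

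Each entry in the last column is proved below. We assume only linear algebra, basic integration theory, and basic Hilbert space facts: orthogonal projection, Bessel's inequality, and the existence of weakly convergent subsequences of bounded sequences. We quote no theorem about spectra in infinite dimension, not even the spectral radius formula.

Several ideas are classical. Section 2.1 follows [EKP]. The dimension count in Lemma 2 is Schur's [S], and passing to the orthogonal complement of an invariant subspace is familiar from the triangularization of compact operators. The statement of Lemma 1 is a standard consequence of spectral theory. Averaging over roots of unity in place of Cauchy's theorem is an idea I know from Rickart [R]. I have not seen the proof of Lemma 1 by squaring a finite sum elsewhere.

Sections 3 and 4 derive the other principal results of [EJ]. They are not needed for Theorem A.

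## 2. Proof of Theorem A

### 2.1. The powers of $T$

By Cauchy–Schwarz, $\|T\|\le w$. By induction on $j$,
$$(T^jf)(x_{j+1},\dots,x_{j+m})=\int_{[0,1]^j}f(x_1,\dots,x_m)\prod_{i=1}^{j}\chi(x_i,\dots,x_{i+m})\,dx_1\cdots dx_j .$$

Take $j=n-m$. Each set $\{x\in[0,1]^n:\Pi(x)=\pi\}$ has volume $1/n!$, so
$$\alpha_n/n!=(T^{n-m}\kappa,\mu).\tag{1}$$

Now take $j=m$. Then $(T^mf)(x)=(f,K_x)$ for functions $K_x$ with $|K_x|\le w^m$. This has two consequences. First, for orthonormal $e_1,\dots,e_d$, Bessel's inequality gives
$$\sum_{i=1}^d\|T^me_i\|^2=\int\sum_{i=1}^d|(e_i,K_x)|^2\,dx\le w^{2m}.\tag{2}$$

Second, $T^m$ is *compact*: if $(f_n)$ is bounded, then $(T^mf_n)$ has a convergent subsequence. Indeed, along a weakly convergent subsequence of $(f_n)$, the functions $T^mf_n$ are uniformly bounded and converge pointwise. Hence they converge in $H$.

### 2.2. Two lemmas

**Lemma 1.** *Let $S$ be a bounded operator on $H$ with $S^m$ compact, and let $r>0$. If $S$ has no eigenvalue of modulus at least $r$, then $\|S^n\|=O(r^n)$.*

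*Proof.* Replacing $S$ by $S/r$, assume $r=1$. If $\|S^N\|\le1$ for some $N\ge1$, then the powers of $S$ are bounded and we are done. So suppose that $\|S^n\|>1$ for all $n\ge1$.

Fix $n$, and put
$$t=\|S^n\|^{-1/n}<1,\qquad U(z)=I+zS+\dots+z^nS^n .$$
The expression $z^{-n}U(z)^2$ involves only the powers $z^{-n},\dots,z^n$, and its constant term is $(n+1)S^n$. So its average over the $n+1$ solutions of $z^{n+1}=t^{n+1}$ is $(n+1)S^n$, which has norm $(n+1)t^{-n}$. Hence one of these solutions, call it $z_n$, satisfies
$$\|U(z_n)\|^2\ge n+1 .$$

Choose a unit vector $g$ with $\|U(z_n)g\|\ge\sqrt n$, and put $f_n=U(z_n)g/\|U(z_n)g\|$. The operator $(I-z_nS)U(z_n)=I-z_n^{n+1}S^{n+1}$ has norm at most $1+\|S\|$. Therefore
$$\|f_n-z_nSf_n\|\le\frac{1+\|S\|}{\sqrt n}.$$

Applying the uniformly bounded operators $\sum_{j<m}z_n^jS^j$ gives $f_n-z_n^mS^mf_n\to0$. Pass to a subsequence along which $z_n\to z$ and $S^mf_n$ converges. Then $f_n$ converges to a unit vector $f$, and $f=zSf$. Thus $0<|z|\le1$ and $1/z$ is an eigenvalue of $S$, a contradiction. ∎

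**Lemma 2.** *For each $r>0$ there is a $T$-invariant subspace $M$ such that:*

1. *$\dim M\le(w/r)^{2m}$, and all eigenvalues of $T|_M$ have modulus at least $r$;*
2. *$\|QT^n\|=O(r^n)$, where $Q$ is the orthogonal projection onto $M^\perp$.*

*Proof.* Consider the finite-dimensional invariant subspaces $M$ on which all eigenvalues of $T$ have modulus at least $r$. The zero subspace is one of them.

Any such $M$ has an orthonormal basis $e_1,\dots,e_d$ in which $T|_M$ is triangular. The diagonal entries $(T^me_i,e_i)$ are $m$th powers of eigenvalues, so $\|T^me_i\|\ge r^m$. By (2), $d\le(w/r)^{2m}$. We may therefore choose such an $M$ of largest dimension.

Put $S=QT$. Since $M$ is invariant, $QTQ=QT$, and so $S^n=QT^n$ for $n\ge1$. In particular $S^m$ is compact.

Suppose that $Sf=\lambda f$ with $f\ne0$ and $|\lambda|\ge r$. Then $f\in M^\perp$ and $Tf-\lambda f\in M$. So $M\oplus\mathbb Cf$ is invariant, and the eigenvalues of $T$ on it are $\lambda$ and those of $T|_M$. This contradicts the choice of $M$. Hence Lemma 1 applies to $S$. ∎

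### 2.3. Proof of (a)

Take $M$, $Q$ and $S=QT$ as above, and let $|\lambda|>r$. With respect to $H=M\oplus M^\perp$,
$$\lambda-T=\begin{pmatrix}\lambda-T|_M&*\\0&\lambda-S|_{M^\perp}\end{pmatrix}.$$
The lower right block has the bounded inverse $\sum_{n\ge0}\lambda^{-n-1}(S|_{M^\perp})^n$. The series converges by Lemma 2.

If $\lambda$ is not an eigenvalue of $T|_M$, then both diagonal blocks are invertible, and so is $\lambda-T$. In any case, $(\lambda-T)^jf=0$ forces the component of $f$ in $M^\perp$ to vanish. So every generalized eigenspace with $|\lambda|>r$ lies in $M$, and their dimensions add up to at most $\dim M$. Since $r>0$ is arbitrary, (a) follows. ∎

### 2.4. Proof of (b)

By §2.3, $M$ contains $\varphi_1,\dots,\varphi_k$. By hypothesis, $T|_M$ has only the simple eigenvalues $\lambda_1,\dots,\lambda_k$. Hence the $\varphi_i$ span $M$. By Lemma 2,
$$(T^nf,\nu)=(QT^nf,\nu)=O(r^n)\qquad\text{for all }f\in H\text{ and }\nu\perp\varphi_1,\dots,\varphi_k.\tag{3}$$

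Put $\eta_i=\overline{\psi_i}$. Since $\chi$ is real, $T^*$ commutes with complex conjugation. So $T^*\eta_i=\overline{\lambda_i}\,\eta_i$, and
$$(T^nf,\eta_i)=\lambda_i^n\,(f,\eta_i)\qquad\text{for all }f\in H.\tag{4}$$

Taking $f=\varphi_j$ in (4) shows that $(\varphi_j,\eta_i)=0$ for $j\ne i$. If also $(\varphi_i,\eta_i)=0$, then (3) and (4) with $f=\nu=\eta_i$ would give $\lambda_i^n=O(r^n)$, which is false. So we may define
$$c_i=\frac{(\varphi_i,\mu)}{(\varphi_i,\eta_i)},\qquad \nu=\mu-\sum_{i=1}^k\overline{c_i}\,\eta_i .$$
Then $\nu$ is orthogonal to every $\varphi_j$. By (3) and (4),
$$(T^n\kappa,\mu)=\sum_{i=1}^kc_i\,(\kappa,\eta_i)\,\lambda_i^n+O(r^n).$$
Replace $n$ by $n-m$ and use (1). This completes the proof of Theorem A. ∎

## 3. The eigenvalue equation for descent patterns

Let $A$ and $B$ be $d\times d$ matrices, and put $D=A-B$. Define an operator $L$ on $L^2([0,1];\mathbb C^d)$ and, for $\lambda\neq0$, a matrix $P(\lambda)$ by
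$$(Lp)(x)=A\int_0^xp(t)\,dt+B\int_x^1p(t)\,dt,\qquad P(\lambda)=-\lambda I+B\int_0^1e^{tD/\lambda}\,dt .$$

**Theorem B** ([EJ, Theorem 4.2]). *The non-zero spectrum of $L$ is the set of non-zero roots of $\det P(\lambda)=0$. The eigenfunctions for such a root are $e^{xD/\lambda}c$, where $c\ne0$ and $P(\lambda)c=0$.*

*Proof.* The operator $L$ has a bounded kernel on the finite measure space $[0,1]\times\{1,\dots,d\}$. So the proof of Theorem A(a) applies to it, with $m=1$ and a different constant in (2). Thus its non-zero spectrum consists of eigenvalues.

The function $Lp$ is the absolutely continuous function with derivative $Dp$ and initial value $B\int_0^1p$. So $Lp=\lambda p$ holds exactly when $p$ is absolutely continuous and
$$\lambda p'=Dp,\qquad \lambda p(0)=B\int_0^1p .$$
The first equation says that $p=e^{xD/\lambda}c$. The second then says that $P(\lambda)c=0$. ∎

**The link with $T$.** The *descent word* $u(x)$ has $i$th letter $\mathsf a$ if $x_i<x_{i+1}$, and $\mathsf b$ otherwise. Suppose that $\mathrm{wt}$ depends only on the descent word. Write $v^-$ for a word $v$ with its last letter removed. As in [EJ], index $A$ and $B$ by the words $v$ of length $m-1$, and set
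$$A_{v,(\mathsf av)^-}=\mathrm{wt}(\mathsf av),\qquad B_{v,(\mathsf bv)^-}=\mathrm{wt}(\mathsf bv),$$
with all other entries zero.

For bounded $p$, put $\hat p(x)=p_{u(x)}(x_1)$. The map $p\mapsto\hat p$ is injective, because for each $x_1\in(0,1)$ every descent word occurs with positive probability. Splitting the integral defining $T$ at $t=x_1$ gives $T\hat p=\widehat{Lp}$.

If $f$ depends only on $u(x)$ and $x_1,\dots,x_j$, where $j\ge2$, then $Tf$ depends only on $u(x)$ and $x_1,\dots,x_{j-1}$. Since $T^m$ has a bounded kernel, every function in its range is therefore $\hat p$ for some bounded $p$.

For $\lambda\ne0$, the generalized eigenfunctions of $T$ lie in the range of $T^m$. Those of $L$ lie in the range of $L$, so they are bounded. Hence $p\mapsto\hat p$ identifies the two generalized eigenspaces, and Theorem B describes the non-zero spectrum and the eigenfunctions of $T$.

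## 4. The nearest-integer formulas

Take $m=2$, $\mathrm{wt}_1=\mathrm{wt}_2=1$, and
$$\mathrm{wt}(\mathsf{aa})=0,\qquad \mathrm{wt}(\mathsf{ab})=\mathrm{wt}(\mathsf{ba})=1,\qquad \mathrm{wt}(\mathsf{bb})=2 .$$
Let $\alpha_n(s,v)$ be the part of $\alpha_n$ that comes from descent words with first letter $s$ and last letter $v$.

**Theorem C** ([EJ, Theorem 6.7]). *In the range shown, each sequence below is the integer nearest to $(\beta e+\gamma+\delta/e)\,n!$.*

| Sequence | $(\beta,\gamma,\delta)$ | Range |
|---|---|---|
| $\alpha_n(\mathsf a,\mathsf a)$ | $(1,-4,4)$ | $n\ge8$ |
| $\alpha_n(\mathsf a,\mathsf b)=\alpha_n(\mathsf b,\mathsf a)$ | $(0,1,-2)$ | $n\ge3$ |
| $\alpha_n(\mathsf b,\mathsf b)$ | $(0,0,1)$ | $n\ge2$ |
| $\alpha_n$ | $(1,-2,1)$ | $n\ge4$ |

*Proof.* Here $A=\begin{pmatrix}0&0\\1&0\end{pmatrix}$ and $B=\begin{pmatrix}0&1\\0&2\end{pmatrix}$. Let $\mathbf e_{\mathsf a},\mathbf e_{\mathsf b}$ be the standard basis vectors, viewed as constant functions. For $n\ge2$ and $p=L^{n-2}\mathbf e_s$, equation (1), with indicator functions as end weights, gives
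$$\frac{\alpha_n(s,\mathsf a)}{n!}=\int_0^1(1-x)\,p_{\mathsf a}\,dx,\qquad \frac{\alpha_n(s,\mathsf b)}{n!}=\int_0^1x\,p_{\mathsf b}\,dx .$$
Since $\int_0^1Lp=A\int_0^1(1-x)p+B\int_0^1xp$, it follows that
$$\int_0^1L^{n-1}\mathbf e_s=\frac1{n!}\begin{pmatrix}\alpha_n(s,\mathsf b)\\ \alpha_n(s,\mathsf a)+2\alpha_n(s,\mathsf b)\end{pmatrix}.\tag{5}$$

For small $z$, the function $h=\sum_{j\ge0}z^jL^j\mathbf e_s$ satisfies $h=\mathbf e_s+zLh$. Put $G=\int_0^ze^{tD}dt$. Comparing derivatives and initial values gives $h=e^{xzD}c$ with $c=\mathbf e_s+BGc$. Hence
$$z\int_0^1h=G(I-BG)^{-1}\mathbf e_s .\tag{6}$$

Since $(D+I)^2=0$, we have $e^{tD}=e^{-t}(I+t(D+I))$. Writing $q=e^{-z}$, we get
$$G=\begin{pmatrix}2-(2+z)q&(1+z)q-1\\1-(1+z)q&zq\end{pmatrix},\qquad \det(I-BG)=(1-z)q .$$
Put $F_{sv}=\sum_{n\ge2}\alpha_n(s,v)z^n/n!$. Then (5) and (6) give
$$\begin{pmatrix}z+F_{\mathsf{ab}}&F_{\mathsf{bb}}\\F_{\mathsf{aa}}+2F_{\mathsf{ab}}&z+F_{\mathsf{ba}}+2F_{\mathsf{bb}}\end{pmatrix}=G(I-BG)^{-1}=\frac1{1-z}\begin{pmatrix}2-z-2q&q-1+z\\e^z-1-z&z\end{pmatrix}.$$

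Solving for the $F_{sv}$, we find that each sequence in the table has exponential generating function $(\beta e^z+\gamma+\delta e^{-z})/(1-z)$, up to a polynomial of degree at most $1$. So for $n\ge2$, subtracting its $n$th term from $(\beta e+\gamma+\delta/e)\,n!$ leaves
$$\varepsilon_n=n!\sum_{j>n}\frac{\beta+(-1)^j\delta}{j!}.$$

In the first three rows the terms alternate in sign and strictly decrease in modulus. Hence $|\varepsilon_n|<|\beta-(-1)^n\delta|/(n+1)\le\frac12$ in the stated ranges. In the last row, $|\varepsilon_n|<\frac1n+\frac1{n+1}<\frac12$ for $n\ge4$. ∎
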